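\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{Ground states on amenable groups and van der Corput sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the converse to the Furstenberg Correspondence Principle for countably infinite amenable groups, due to Farhangi and Tucker-Drob and to Rodr\'iguez Mart\'in. It applies to all Reiter sequences and all square integrable functions. The required sequence is obtained by minimizing one quadratic energy, without tilings, ergodic decompositions or ergodic theorems. We deduce that the notion of van der Corput set is independent of the F\o lner sequence. Lastly, we correct two auxiliary clauses in the statements of Farhangi and Tucker-Drob.
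\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite amenable group $G$ and a left-F\o lner sequence $\mathcal F=(F_n)_{n=1}^\infty$. One calls $V\subseteq G$ an \textbf{$\mathcal F$-van der Corput set ($\mathcal F$-vdC set)} when every sequence $(c_g)_{g\in G}$ in the unit circle $\mathbb S^1$ obeys the implication
\begin{equation}
\lim_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}c_{vg}\overline{c_g}=0\ \text{ for all }v\in V
\quad\Longrightarrow\quad
\lim_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}c_g=0 .
\end{equation}
Bergelson and Lesigne \cite{BL} asked whether, for $G=\mathbb Z$, this notion depends on $\mathcal F$. Farhangi and Tucker-Drob \cite[Theorem 1.1]{FT} and, independently, Rodr\'iguez Mart\'in \cite[Theorem 1.12]{RM} proved that it does not, for any $G$.

\begin{theorem}\label{IntroVdC}
A set $V\subseteq G$ fails to be $\mathcal F$-vdC exactly when some measure preserving system $(X,\mathscr B,\mu,(\tau_g)_{g\in G})$ carries a measurable $f:X\to\mathbb S^1$ with $\int_Xf\,d\mu\ne0$ and $\langle\tau_vf,f\rangle=0$ for all $v\in V$.
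\end{theorem}

The difficulty lies in the following converse to the Furstenberg Correspondence Principle \cite[Theorem 1.2]{FT}, \cite[Theorem 2.7]{RM}.

\begin{theorem}\label{IntroInverse}
For every measure preserving system $(X,\mathscr B,\mu,(\tau_g)_{g\in G})$ and every $f\in L^\infty(X,\mu)$ there is a bounded sequence $(c_g)_{g\in G}\subseteq\operatorname{Range}(f)$ such that
\begin{equation}
\lim_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}p(c_{h_1g},\dots,c_{h_\ell g})=\int_Xp(\tau_{h_1}f,\dots,\tau_{h_\ell}f)\,d\mu
\end{equation}
for all $\ell\in\mathbb N$, all $h_1,\dots,h_\ell\in G$ and all continuous $p:\mathbb C^\ell\to\mathbb C$.
\end{theorem}

Earlier results of this kind are due to Ruzsa \cite{Ru}, Avigad \cite{Av}, and Fish and Skinner \cite{FS}. Bergelson and Zelada \cite[Theorem 9.1]{BZ} recently gave an approximate uniform version for abelian groups. The two proofs of Theorem \ref{IntroInverse} that we know of both rest on the congruent tilings of Downarowicz, Huczek and Zhang \cite[Theorem 5.2]{DHZ}. They fill the tiles with suitable blocks in suitable proportions, and then join the resulting approximations across infinitely many scales. The proof in \cite{FT} also uses the ergodic decomposition and the mean ergodic theorem.

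We replace this construction by a single minimization. The argument consists of Lemmas \ref{Spreading}, \ref{Observable} and \ref{GroundState} and Theorem \ref{Generic}, and its main tools are compactness and the Cauchy--Schwarz inequality. From it we derive Theorems \ref{Representation} and \ref{VdC}, which treat Reiter sequences and unbounded functions. They correspond to \cite[Theorems 3.3 and 3.5]{FT} and contain the two theorems above.

Two clauses of those general statements are false as printed in the arXiv version of \cite{FT}, which is the version we cite. They are the equality of supremum norms in \cite[Theorem 3.3]{FT}, and the implication from (iii) to (i) and (ii) for unbounded sequences in \cite[Theorem 3.5]{FT}. We give counterexamples in the appendix and prove corrected forms of both. Every other assertion of the two theorems is proved here in full, and Theorems \ref{IntroVdC} and \ref{IntroInverse} are unaffected.

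Our method draws on several familiar ideas. Ground states, and their comparison with invariant measures up to a boundary term, come from statistical mechanics \cite{Rue}, and our weak long range interaction is of Kac type \cite{LP}. Controlling a squared Hilbert norm by averaging over a random sample is Maurey's empirical method \cite{Pi}; compare kernel herding \cite{CWS}. Sampling blocks from the measure itself, and not from its ergodic components, already occurs in \cite{RM}. We have not seen these ideas combined to produce generic points along F\o lner sequences.

\section{Preliminaries}

\subsection{Notation}
Throughout, $G$ is a countably infinite amenable group with identity $e$. We fix finite symmetric sets $\{e\}=K_0\subseteq K_1\subseteq\cdots$ with union $G$. A measure preserving system (m.p.s.) is a measure preserving left action $(\tau_g)_{g\in G}$ on a probability space $(X,\mathscr B,\mu)$, and $\tau_gf$ means $f\circ\tau_g$. For any set $A$, the group acts on $A^G$ by the shift $(hx)_t=x_{th}$. For a measure $\nu$ on $G$ we abbreviate $\nu(\{g\})$ to $\nu(g)$.

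\subsection{Amenable groups and Reiter sequences}
Amenability provides a \textbf{left-F\o lner sequence}, that is, nonempty finite sets $F_n$ with $|tF_n\triangle F_n|/|F_n|\to0$ for every $t\in G$. Probability measures $(\nu_n)_{n=1}^\infty$ on $G$ form a \textbf{Reiter sequence} if
\[
\lim_{n\to\infty}\sum_{g\in G}|\nu_n(tg)-\nu_n(g)|=0\quad\text{for every }t\in G.
\]
The uniform measures on a left-F\o lner sequence are an example. We fix a Reiter sequence $(\nu_n)_{n=1}^\infty$ from now on, and record three elementary facts.
\begin{enumerate}[(R1)]
\item If $\theta:G\to\mathbb R$ is bounded and $t\in G$, then $\int\theta(tg)\,d\nu_n(g)-\int\theta\,d\nu_n\to0$.
\item If $\theta:G\to\mathbb R$ vanishes at infinity, then $\int\theta\,d\nu_n\to0$.
\item If $\theta_n:G\to[0,\infty)$ are summable and $\limsup_n\sum_g\theta_n(g)<\epsilon$, then every sufficiently large finite $W\subseteq G$ satisfies $\sum_{g\notin W}\theta_n(g)<\epsilon$ for \emph{all} $n$.
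\end{enumerate}
The first is immediate. For the second, $\nu_n(g)\to0$ for each $g$, because any $N$ distinct points have asymptotically equal masses whose sum is at most $1$. In the third, only finitely many $n$ impose a condition on $W$.

The next lemma spreads each point of $G$ over a large set in a way that $(\nu_n)$ does not notice. The sets need be neither disjoint nor almost invariant.

\begin{lemma}\label{Spreading}
There are nonempty finite sets $S_h\subseteq G$, $h\in G$, with uniform probability measures $\sigma_h$, such that
\begin{enumerate}[(i)]
\item $|S_h|\to\infty$ as $h$ leaves the finite subsets of $G$;
\item each $g\in G$ lies in finitely many $S_h$, and $\sum_h\sigma_h(g)\le3$;
\item $\Delta_n:=\sum_{g,h}\sigma_h(g)\,|\nu_n(g)-\nu_n(h)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W_{-1}=W_0=\emptyset$. For $q\ge1$, use (R3) to choose a finite set $W_q\supseteq K_q\cup K_qW_{q-1}$ with
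\begin{equation}\label{Tail}
\sum_{h\notin W_q}\sum_{t\in K_q}|\nu_n(th)-\nu_n(h)|<2^{-q}\quad\text{for all }n.
\end{equation}
For $q\ge0$ and $h$ in the shell $W_{q+1}\setminus W_q$, let $S_h=K_qh$. The shells are finite and partition $G$, so (i) holds.

If $h$ is in the $q$th shell, then $S_h\subseteq W_{q+2}\setminus W_{q-1}$, since $K_qW_{q+1}\subseteq W_{q+2}$ and $K_q^{-1}W_{q-1}\subseteq W_q$. So at most three shells contribute to $\sum_h\sigma_h(g)$. Each contributes at most $|K_q|$ terms equal to $1/|K_q|$, which proves (ii).

The contribution of the $q$th shell to $\Delta_n$ tends to $0$ as $n\to\infty$, and is at most $2^{-q}$ by \eqref{Tail}. Dominated convergence gives (iii).
\end{proof}

\subsection{Encoding an invariant measure by one function}
Let $A$ be a compact metrizable space and $m$ a shift invariant Borel probability measure on $A^G$. A point $x\in A^G$ is \textbf{generic for $m$} if $\sum_g\nu_n(g)\delta_{gx}\to m$ weakly. We write $\ell^2$ for the real Hilbert space $\ell^2(\mathbb N)$.

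\begin{lemma}\label{Observable}
There are a continuous map $\Phi$ from $A^G$ to the closed unit ball of $\ell^2$ and a probability measure $\beta$ on $G$ such that
\begin{enumerate}[(i)]
\item $\int\Phi\,dm=0$, and $x$ is generic for $m$ whenever $\int\Phi(gx)\,d\nu_n(g)\to0$;
\item $\|\Phi(x)-\Phi(y)\|\le\beta(\{t\in G\mid x_t\ne y_t\})$ for all $x,y\in A^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem there are continuous functions $\phi_i:A^G\to[-\frac12,\frac12]$, $i\ge1$, with $\int\phi_i\,dm=0$, which together with the constants span a dense subspace of $C(A^G)$, and such that $\phi_i$ depends only on a nonempty finite set $L_i$ of coordinates. Take
\[
\Phi=\big(2^{-i}|L_i|^{-1}\phi_i\big)_{i\ge1},\qquad\beta=\sum_{i\ge1}2^{-i}|L_i|^{-1}\one_{L_i}.
\]
Then (i) is clear. For (ii), note that $|\phi_i(x)-\phi_i(y)|\le|\{t\in L_i\mid x_t\neq y_t\}|$ and bound the $\ell^2$ norm by the $\ell^1$ norm.
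\end{proof}

\section{Ground states and asymptotic dynamics}

We first describe the idea. Think of $u_x(h):=\Phi(hx)$ as a vector valued charge at the site $h$. We want the mean charge to vanish. Spread each charge evenly over $S_h$, and choose $x$ to minimize the squared $\ell^2$ norm of the resulting density. Now overwrite $x$ on a F\o lner set by a sample from $m$. In expectation this erases the charges there, up to a boundary term, and the quadratic error is small because the charges are spread thinly. By minimality, the old charges cannot have been positively correlated with the density around them. On average this correlation is the mean square of the density, which must therefore vanish.

To make this precise, keep the notation of Lemmas \ref{Spreading} and \ref{Observable}. For $u:G\to\ell^2$, $x\in A^G$ and finite $D\subseteq G$, define the density, the correlation and the boundary size by
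\[
Pu(g)=\sum_h\sigma_h(g)u(h),\qquad
\psi_x(h)=\sum_g\sigma_h(g)\langle u_x(h),Pu_x(g)\rangle,\qquad
b(D)=\sum_t\beta(t)|tD\triangle D|.
\]
If $\|u\|_\infty\le1$, then $\|Pu\|_\infty\le3$ by Lemma \ref{Spreading}(ii). Hence $|\psi_x|\le3$. The sums defining $Pu_x(g)$ and $\psi_x(h)$ are finite, so both are continuous in $x$.

\begin{lemma}\label{GroundState}
There is an $x\in A^G$ such that every finite $D\subseteq G$ satisfies
\begin{equation}\label{Local}
\sum_{h\in D}\Big(\psi_x(h)-\frac{2|D|}{|S_h|}\Big)\le3\,b(D).
\end{equation}
\end{lemma}

\begin{proof}
For $N\in\mathbb N$ consider the energy $\mathcal E_N(u)=\sum_{g\in K_N}\|Pu(g)\|^2$. If $\|u\|_\infty,\|u'\|_\infty\le1$, then
\begin{equation}\label{Lipschitz}
|\mathcal E_N(u)-\mathcal E_N(u')|\le6\sum_g\|P(u-u')(g)\|\le6\sum_h\|u(h)-u'(h)\|.
\end{equation}
Let $x$ minimize the continuous function $x\mapsto\mathcal E_N(u_x)$ on $A^G$. We prove \eqref{Local} for every finite $D$ with $\bigcup_{h\in D}S_h\subseteq K_N$. This suffices: \eqref{Local} is a closed condition on $x$, so any limit point of these minimizers as $N\to\infty$ satisfies it for all $D$.

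Given $y\in A^G$, let $z$ agree with $y$ on $D$ and with $x$ off $D$. Put $w=\one_D\cdot(u_y-u_x)$, so that $u_x+w$ agrees with $u_y$ on $D$ and with $u_x$ off $D$. Lemma \ref{Observable}(ii), applied to $hz,hy$ when $h\in D$ and to $hz,hx$ when $h\notin D$, gives
\[
\sum_h\|u_z(h)-(u_x+w)(h)\|\le\sum_h\sum_t\beta(t)\,|\one_D(th)-\one_D(h)|=b(D).
\]
By minimality and \eqref{Lipschitz}, $\mathcal E_N(u_x)\le\mathcal E_N(u_z)\le\mathcal E_N(u_x+w)+6b(D)$. Since $Pw$ is supported in $K_N$, expanding the square yields
\begin{equation}\label{Expand}
0\le2\sum_{h\in D}\sum_g\sigma_h(g)\langle u_y(h)-u_x(h),Pu_x(g)\rangle+\sum_g\|Pw(g)\|^2+6b(D).
\end{equation}
By Cauchy--Schwarz, the middle term is at most
\[
|D|\sum_{h\in D}\|w(h)\|^2\sum_g\sigma_h(g)^2\le4|D|\sum_{h\in D}\frac1{|S_h|}.
\]
Now integrate \eqref{Expand} with respect to $dm(y)$. As $m$ is invariant, $\int u_y(h)\,dm(y)=\int\Phi\,dm=0$. So the first term integrates to $-2\sum_{h\in D}\psi_x(h)$, and \eqref{Local} follows.
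\end{proof}

\begin{theorem}\label{Generic}
For every compact metrizable $A$, every shift invariant Borel probability measure $m$ on $A^G$ has a generic point along $(\nu_n)_{n=1}^\infty$.
\end{theorem}

\begin{proof}
Take $x$ from Lemma \ref{GroundState} and write $u=u_x$ and $\psi=\psi_x$. Let $E\subseteq G$ be finite and nonempty. Since $b(Ea)=b(E)$, inequality \eqref{Local} for $D=Ea$ reads
\[
\frac1{|E|}\sum_{s\in E}\Big(\psi(sa)-\frac{2|E|}{|S_{sa}|}\Big)\le\frac{3\,b(E)}{|E|}\quad\text{for all }a\in G.
\]
Integrate with respect to $d\nu_n(a)$. By (R1), (R2) and Lemma \ref{Spreading}(i), we get $\limsup_n\int\psi\,d\nu_n\le3b(E)/|E|$. Along a F\o lner sequence $b(E)/|E|\to0$ by dominated convergence, so
\begin{equation}\label{Negative}
\limsup_{n\to\infty}\int\psi\,d\nu_n\le0.
\end{equation}
Next, consider the absolutely convergent sums
\[
\int u\,d\nu_n=\sum_{g,h}\nu_n(h)\sigma_h(g)u(h),\qquad
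\int\psi\,d\nu_n=\sum_{g,h}\nu_n(h)\sigma_h(g)\langle u(h),Pu(g)\rangle .
\]
Replacing $\nu_n(h)$ by $\nu_n(g)$ changes them by at most $\Delta_n$ and $3\Delta_n$, and turns them into $\int Pu\,d\nu_n$ and $\int\|Pu\|^2d\nu_n$ respectively. Therefore
\[
\Big\|\int u\,d\nu_n\Big\|\le\Delta_n+\Big(\int\|Pu\|^2d\nu_n\Big)^{1/2}\le\Delta_n+\Big(\int\psi\,d\nu_n+3\Delta_n\Big)^{1/2}.
\]
This tends to $0$ by \eqref{Negative} and Lemma \ref{Spreading}(iii). By Lemma \ref{Observable}(i), $x$ is generic.
\end{proof}

Theorem \ref{Generic} is already the bounded case of the converse correspondence principle. To allow $f\in L^2$, we apply it on the Riemann sphere and discard the large values that occur too early.

\begin{theorem}\label{Representation}
Let $(X,\mathscr B,\mu,(\tau_g)_{g\in G})$ be an m.p.s., let $f\in L^2(X,\mu)$, and let $R$ be a dense subset of $\operatorname{Range}(f)$. There is a sequence $(c_g)_{g\in G}\subseteq R$ such that
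\begin{equation}\label{Main}
\lim_{n\to\infty}\int_Gp(c_{h_1g},\dots,c_{h_\ell g})\,d\nu_n(g)=\int_Xp(\tau_{h_1}f,\dots,\tau_{h_\ell}f)\,d\mu
\end{equation}
for all $h_1,\dots,h_\ell\in G$ and all continuous $p:\mathbb C^\ell\to\mathbb C$ with $p(z)=O(1+|z|^2)$. In particular,
\[
\int_G|c_g|^2d\nu_n\to\|f\|_2^2,\qquad\int_Gc_g\,d\nu_n\to\int_Xf\,d\mu,\qquad\int_Gc_{hg}\overline{c_g}\,d\nu_n\to\langle\tau_hf,f\rangle\quad(h\in G).
\]
If $f\in L^\infty(X,\mu)$, then $(c_g)_{g\in G}$ is bounded. In that case every continuous $p$, and so every monomial in the $z_i$ and $\overline{z_i}$, satisfies both \eqref{Main} and
\begin{equation}\label{EssSup}
\|p(\tau_{h_1}f,\dots,\tau_{h_\ell}f)\|_\infty=\inf\Big\{s>0\ \Big|\ \nu_n\big(\{g\mid|p(c_{h_1g},\dots,c_{h_\ell g})|>s\}\big)\to0\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $A$ be the support of the law of $f$ in $\mathbb C\cup\{\infty\}$, and note that $A\cap\mathbb C\subseteq\overline R$. The map $\omega\mapsto(f(\tau_g\omega))_{g\in G}$ is equivariant, so it sends $\mu$ to a shift invariant measure on $A^G$. Theorem \ref{Generic} gives a generic point $x$ for this measure. Thus \eqref{Main} holds with $x$ in place of $c$ for all continuous $p$ on $(\mathbb C\cup\{\infty\})^\ell$.

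For $k\ge1$ let $\alpha_k=\mu(|f|\ge2^k)$ and $D_k=\{g\mid|x_g|\ge2^k\}$. Then $\sum_k4^k\alpha_k<\infty$, and the portmanteau theorem gives $\limsup_n\nu_n(h^{-1}D_k)\le\alpha_k$ for each $h\in G$. By (R3) there are finite sets $U_k$ increasing to $G$ with
\begin{equation}\label{Truncate}
\nu_n\big(h^{-1}(D_k\setminus U_k)\big)<\alpha_k+8^{-k}\quad\text{for all }n\text{ and all }h\in K_k.
\end{equation}
Let $Z=\bigcup_k(D_k\cap U_k)$, which contains every $g$ with $x_g=\infty$. Fix $r\in R$ and a function $g\mapsto\epsilon_g\in(0,1]$ vanishing at infinity. Set $c_g=r$ for $g\in Z$, and for $g\notin Z$ choose $c_g\in R$ with $|c_g-x_g|\le\epsilon_g$.

For every $k$ we have $Z\subseteq U_k\cup D_k$, so $\nu_n(h^{-1}Z)\to0$ for each $h$. Together with (R2) and uniform continuity, this gives \eqref{Main} for compactly supported continuous $p$ on $\mathbb C^\ell$. Hence the law of $(c_{h_1g},\dots,c_{h_\ell g})$ under $\nu_n$ converges weakly on $\mathbb C^\ell$ to the law of $(\tau_{h_1}f,\dots,\tau_{h_\ell}f)$.

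If $2^j>|r|$ and $|c_g|\ge2^{j+1}$, then $g\notin Z$ and $g\in D_j$, so $g\in D_j\setminus U_j$. For fixed $h$ and all large $k$, \eqref{Truncate} therefore gives
\[
\sup_n\int_{\{|c_{hg}|\ge2^{k+1}\}}|c_{hg}|^2\,d\nu_n(g)\le\sum_{j\ge k}4^{j+2}(\alpha_j+8^{-j}),
\]
which tends to $0$ as $k\to\infty$. So the integrands in \eqref{Main} are uniformly integrable, and weak convergence implies \eqref{Main}.

If $f\in L^\infty$, then $A$ is bounded, and hence so is $(c_g)$. The growth of $p$ is then irrelevant, and \eqref{EssSup} follows from weak convergence by the portmanteau theorem.
\end{proof}

We turn to vdC sets. For unbounded sequences we need $(\nu_n)$ to be asymptotically invariant at the scale of $\|\xi_g\|^2$; see Remark \ref{BadVdC}.

\begin{definition}\label{Admissible}
A sequence $(\xi_g)_{g\in G}$ in a Hilbert space is \textbf{admissible} if
\begin{equation}\label{AdmissibleEq}
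\limsup_{n\to\infty}\int_G\|\xi_g\|^2d\nu_n<\infty\quad\text{and}\quad\lim_{n\to\infty}\sum_g\|\xi_g\|^2\,|\nu_n(hg)-\nu_n(g)|=0\ \text{ for all }h\in G.
\end{equation}
\end{definition}

Bounded sequences are admissible. So is the sequence of Theorem \ref{Representation}. Indeed, with $p(z)=\max(|z|^2-M,0)$ we have
\[
\sum_g|c_g|^2|\nu_n(hg)-\nu_n(g)|\le M\sum_g|\nu_n(hg)-\nu_n(g)|+\int_G\big(p(c_{h^{-1}g})+p(c_g)\big)\,d\nu_n .
\]
The right side tends to $2\int_Xp(f)\,d\mu$, which is small when $M$ is large.

In \cite[Theorem 3.5]{FT}, the first three conditions below are linked to the last two only for abelian $G$. That restriction was removed by Farhangi and Rodr\'iguez Mart\'in \cite{FR} by means of Gaussian systems. We also use a Gaussian system, and claim no novelty for this step.

\begin{theorem}\label{VdC}
For $V\subseteq G$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every admissible $(u_g)_{g\in G}\subseteq\mathbb C$ with $\int u_{vg}\overline{u_g}\,d\nu_n\to0$ for all $v\in V$ satisfies $\int u_g\,d\nu_n\to0$.
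\item Every admissible $(\xi_g)_{g\in G}$ in a Hilbert space with $\int\langle\xi_{vg},\xi_g\rangle\,d\nu_n\to0$ for all $v\in V$ satisfies $\|\int\xi_g\,d\nu_n\|\to0$.
\item In every m.p.s., each $f\in L^2(X,\mu)$ with $\langle\tau_vf,f\rangle=0$ for all $v\in V$ has integral $0$.
\item Condition (i) holds for sequences in $\mathbb S^1$.
\item Condition (iii) holds for functions $f:X\to\mathbb S^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iv) and (iii)$\Rightarrow$(v) are trivial. Theorem \ref{Representation} with $R=\operatorname{Range}(f)$ gives (i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v). It remains to prove (v)$\Rightarrow$(ii). We may assume $V\neq\emptyset$, since otherwise $f=1$ violates (v).

Suppose that $(\xi_g)$ violates (ii). A change of variable in \eqref{AdmissibleEq} and the triangle inequality give $\sum_g\|\xi_{ag}\|^2|\nu_n(hg)-\nu_n(g)|\to0$ for all $a,h\in G$. So (R1) holds for every scalar or vector valued $\theta$ with $\|\theta(g)\|\le1+\|\xi_{ag}\|^2+\|\xi_{bg}\|^2$ for some $a,b\in G$. We may therefore pass to a subsequence along which $\|\int\xi_g\,d\nu_n\|\to\epsilon>0$ and the limits
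\[
\gamma(a,b)=\lim_n\int\operatorname{Re}\langle\xi_{ag},\xi_{bg}\rangle\,d\nu_n(g)-\epsilon^2
\]
exist and are finite, and we have $\gamma(ah,bh)=\gamma(a,b)$. For finitely supported real $(\lambda_a)_{a\in G}$,
\[
\lim_n\int\Big\|\sum_a\lambda_a\xi_{ag}\Big\|^2d\nu_n\ge\lim_n\Big\|\sum_a\lambda_a\int\xi_{ag}\,d\nu_n\Big\|^2=\epsilon^2\Big(\sum_a\lambda_a\Big)^2,
\]
so $\gamma$ is positive semidefinite. Also $\gamma(v,e)=-\epsilon^2$ for $v\in V$, whence $\gamma(e,e)\ge\epsilon^2$.

The centered Gaussian measure on $\mathbb R^G$ with covariance $\gamma$ is shift invariant, and $f(y)=\operatorname{sgn}(y_e)$ has integral $0$. Sheppard's formula \cite{Sh} states that the signs of two centered jointly Gaussian variables with correlation $\rho$ have correlation $\frac2\pi\arcsin\rho$. Hence $\langle\tau_vf,f\rangle=-\kappa$ for all $v\in V$, where $\kappa=\frac2\pi\arcsin(\epsilon^2/\gamma(e,e))>0$. Adjoin a fixed point of mass $\kappa$ at which $f=1$, and divide the measure by $1+\kappa$. In the new system $|f|=1$ almost everywhere, $\langle\tau_vf,f\rangle=0$ for all $v\in V$, and $\int f=\kappa/(1+\kappa)\ne0$. So (v) fails.
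\end{proof}

Theorems \ref{IntroInverse} and \ref{IntroVdC} follow from Theorem \ref{Representation} and the equivalence (iv)$\Leftrightarrow$(v), on taking $\nu_n$ uniform on $F_n$.

\section{Appendix: Two counterexamples}

We show here that the two departures from the statements of \cite{FT} are forced.

\begin{remark}\label{BadSup}
For bounded $f$ and monomials $p$, \cite[Theorem 3.3]{FT} asserts \eqref{EssSup} with the right side replaced by $\sup_g|p(c_{h_1g},\dots,c_{h_\ell g})|$. By \eqref{EssSup} this supremum is at least the left side, but equality cannot always be arranged.

Let $G=\mathbb Z$ act by translation on $X=\mathbb Z/2\mathbb Z\sqcup\mathbb Z/3\mathbb Z$ with the uniform measure, and let $f$ be the indicator of the two zero elements. Then $\|f\cdot\tau_hf\|_\infty$ is $1$ for $h\in2\mathbb Z\cup3\mathbb Z$ and $0$ otherwise. A sequence in $\operatorname{Range}(f)$ with the asserted property would be the indicator of a set $S$ with $S-S=2\mathbb Z\cup3\mathbb Z$. Such a set contains pairs $\{a,a+2\}$ and $\{b,b+3\}$. Choose $b'\in\{b,b+3\}$ with $b'-a$ odd. Then $b'-a$ and $b'-a-2$ are odd elements of $S-S$, so both are multiples of $3$, which is impossible.
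\end{remark}

\begin{remark}\label{BadVdC}
In \cite[Theorem 3.5(i),(ii)]{FT}, the second condition of \eqref{AdmissibleEq} is replaced by the weaker condition that $\int(\xi_{hg}-\xi_g)\,d\nu_n\to0$ for all $h$. Those versions of (i) and (ii) imply ours, and hence imply (iii). The converse fails.

Let $G=\mathbb Z$ and $V=\{1,2,\dots\}$. Then (iii) holds: if $\langle\tau_vf,f\rangle=0$ on $V$, then $|\int f\,d\mu|^2\le\|\frac1N\sum_{j=1}^N\tau_jf\|_2^2=\|f\|_2^2/N$ for all $N$. Let $a_n=10^n$, let $\nu_n$ be uniform on $F_n=(a_n-n^2,a_n]\cap\mathbb Z$, and define
\[
u_j=1\ \ (a_n-n^2<j<a_n),\qquad u_{a_n}=n,\qquad u_j=-n\ \ (a_n<j\le a_n+n),
\]
with $u_j=0$ elsewhere. Then $\sum_{j\in F_n}u_j^2=2n^2-1$, and $\sum_{j\in F_n}(u_{j+h}-u_j)=O(n)$ for each fixed $h\in\mathbb Z$. For $1\le v<n$,
\[
\sum_{j\in F_n}u_{j+v}u_j=(n^2-1-v)+n-(v-1)n-n^2=O(vn).
\]
Since $|F_n|=n^2$, all the hypotheses of \cite[Theorem 3.5(i)]{FT} hold, and yet $\int u_j\,d\nu_n\to1$.
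\end{remark}

\begin{thebibliography}{99}

\bibitem{Av} J.~Avigad. Inverting the Furstenberg correspondence. \emph{Discrete Contin. Dyn. Syst.}, 32(10):3421--3431, 2012.

\bibitem{BL} V.~Bergelson and E.~Lesigne. Van der Corput sets in $\mathbb Z^d$. \emph{Colloq. Math.}, 110(1):1--49, 2008.

\bibitem{BZ} V.~Bergelson and R.~Zelada. Sets of large values of polynomial multi-correlation functions. arXiv:2605.23050, 2026.

\bibitem{CWS} Y.~Chen, M.~Welling, and A.~Smola. Super-samples from kernel herding. In \emph{Proc. 26th Conference on Uncertainty in Artificial Intelligence}, 2010.

\bibitem{DHZ} T.~Downarowicz, D.~Huczek, and G.~Zhang. Tilings of amenable groups. \emph{J. Reine Angew. Math.}, 747:277--298, 2019.

\bibitem{FR} S.~Farhangi and S.~Rodr\'iguez Mart\'in. Solutions to 6 problems in recurrence and van der Corput sets. arXiv:2609.07506, 2026.

\bibitem{FT} S.~Farhangi and R.~Tucker-Drob. Asymptotic dynamics on amenable groups and van der Corput sets. \emph{Groups Geom. Dyn.}; arXiv:2409.00806.

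\bibitem{FS} A.~Fish and S.~Skinner. An inverse of Furstenberg's correspondence principle and applications to nice recurrence. \emph{Discrete Contin. Dyn. Syst.}

\bibitem{LP} J.~L. Lebowitz and O.~Penrose. Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition. \emph{J. Math. Phys.}, 7:98--113, 1966.

\bibitem{Pi} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. In \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V. \'Ecole Polytechnique, 1981.

\bibitem{RM} S.~Rodr\'iguez Mart\'in. An inverse of Furstenberg's correspondence principle and applications to van der Corput sets. \emph{Trans. Amer. Math. Soc.}; arXiv:2409.00885.

\bibitem{Rue} D.~Ruelle. Some remarks on the ground state of infinite systems in statistical mechanics. \emph{Comm. Math. Phys.}, 11:339--345, 1969.

\bibitem{Ru} I.~Z. Ruzsa. Connections between the uniform distribution of a sequence and its differences. In \emph{Topics in classical number theory (Budapest, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 34, pages 1419--1443. North-Holland, 1984.

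\bibitem{Sh} W.~F. Sheppard. On the application of the theory of error to cases of normal distribution and normal correlation. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 192:101--167, 1899.

\end{thebibliography}

\end{document}
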